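# Accuracy Thresholds for Quantum Computers in a Common Radiation Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qubits which radiate into one Bose field decay collectively. The correlations of this noise are not summable, so the known threshold theorems do not apply, and it has been suggested that no threshold exists. It is shown here that one does. For the rotating wave coupling to a lossless field with a bounded number of modes per qubit, every circuit can be simulated with polylogarithmic overhead once the coupling is below a constant. Nothing is assumed about correlations at different times. In open space the same holds if a weak classical noise of prescribed covariance is added to the controls. The proof puts the coupling in Wick order with respect to randomly chosen qubit addresses. The large terms then fall into a conservation coefficient, which cannot start a fault. Private classical randomness and gates between arbitrary pairs of qubits are assumed.

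## 1. Introduction

The threshold theorem states that arbitrarily long quantum computations are possible when the noise is weaker than some constant. It was first proved for stochastic faults, see [1, 2], and then for Hamiltonian couplings of small norm [2, 3]. Aharonov, Kitaev and Preskill [4] allowed couplings between all pairs of qubits, provided their norms are summable, and Preskill [5] treated many-body terms. For a Bose field the coupling is unbounded. Here Ng and Preskill [6] obtained a threshold when the modulus of the two-point function, summed over all qubits and integrated over all times, is small.

These conditions exclude spontaneous emission into a shared field. In the interaction picture this is described by the Dicke coupling [7]

$$\Upsilon_s=\sum_{x}\left\{\sigma_x^+\,a(f_x(s))+\sigma_x^-\,a^\dagger(f_x(s))\right\},\tag{1.1}$$

where $x$ runs over $N$ sites and $f_x(s)$ is the mode seen by site $x$ at time $s$. Lemberger and Yavuz [8] showed that collective decay in two- and three-dimensional arrays lies outside the threshold theorem at every lattice spacing, and raised the possibility that it prevents scalability. Mok et al. [9] found that the largest decay rate per atom of a $D$-dimensional array grows like $N^{1/2-1/(2D)}$. For other couplings to a gapless field, Novais, Mucciolo and Baranger [10] gave a perturbative dimensional criterion and left open what happens when it fails. Breakdowns of the surface code are reported in [11, 12]. No threshold theorem for (1.1) with a freely propagating field appears to be known.

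The method used here has a parallel in Gough's treatment of quantum stochastic limits [13]. Physical equations arrive in Weyl order, but are best estimated in Wick order. There the generator splits into time, creation, annihilation and conservation terms, and the last of these vanishes on the noise vacuum. A Poisson noise of rate $\lambda$, for instance, reads $(\sqrt\lambda+a)^\dagger(\sqrt\lambda+a)$. Its jumps are not small, yet every coefficient is small except the conservation coefficient.

A similar splitting will be applied to a noise supplied by the computer itself, namely the random site at which each qubit is placed. It then suffices to control the *mean* intensity of the field over the array. For (1.1) the mean intensity is controlled by a conservation law. The computer is run so that, averaged over its random choices, it is a body in thermal equilibrium, and such a body cannot heat the field indefinitely.

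Several ingredients have a history. Secret permutations were used against adversarial channels by Lipton [14]. Recording a random choice in a quantum register is due to Zhandry [15], and Theorem 4.2 is akin to the direct product theorems for search [16]. Discrete versions of the four fundamental noises are studied in [17]. Randomized preparations come from blind computation [18]. The invariance of a thermal field under a stream of thermal atoms is familiar from the micromaser [19].

The main results are thresholds for (1.1), independent of the size and duration of the computation. Theorem 6.3 treats an enclosed field, about which the controller need know nothing. Theorem 6.4 treats open space, with an auxiliary drive. For general linear couplings, Theorem 6.1 replaces the sum over qubits in [6] by an operator norm. The limits of these results are set out at the end.

## 2. Classical stochastic faults

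This section collects known facts. Circuits are built from a fixed finite universal gate set, have classical input, and are measured at the end. Distances between output laws are in total variation.

**DEFINITION 2.1.** A random subset $E$ of a finite set is *$p$-local* if $\mathbb P(S\subset E)\le p^{|S|}$ for every set $S$.

**THEOREM 2.2** [1, 2]. There are constants $p_*\in(0,1)$ and $c$ with the following property. Let a circuit have width $w$ and depth $d$, let $0<\delta<\frac12$, and put $\ell=c\log_2^c(wd/\delta)$. Then the circuit has a simulation of width at most $w\ell$ and depth at most $d\ell$. Its locations are gates on boundedly many qubits, idle steps, resets and final measurements, and its output is decoded classically. If arbitrary faults act on a $p_*$-local set of locations, the decoded output is within $\delta/2$ of the ideal one.

The simulation will be run in the one-way model [20]. Put $J(\vartheta)=\mathsf H\,\mathrm{diag}(1,e^{i\vartheta})$, where $\mathsf H$ is the Hadamard gate. A *step* consists of controlled-$Z$ gates on disjoint pairs of wires, followed on each wire by either some $J(\vartheta)$ or a restart in the state $|+\rangle$. Every one-qubit unitary is, up to a phase, a product of four $J$'s. Each layer of the simulation can therefore be written exactly as a bounded number of steps. This gives $W\le w\ell$ wires, starting in $|+\rangle$, and $T=O(d\ell)$ steps, followed by measurements of $X$.

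Form a graph on $V=V_0\cup\dots\cup V_T$, where the layer $V_t$ has one vertex $(i,t)$ for each wire $i$. A controlled-$Z$ in step $t$ gives an edge from $(i,t)$ to $(j,t)$. A gate $J$ gives an edge from $(i,t)$ to $(i,t+1)$. The *star* $\mathrm{st}(u)$, consisting of a vertex $u$ and its neighbours, has at most four elements.

Let $C$ be the product of controlled-$Z$ gates over all edges. The *pattern* measures the state $C|+\rangle^{\otimes V}$ layer by layer. Measuring $(i,t)$ in the basis $|0\rangle\pm e^{-i\vartheta}|1\rangle$ applies $J(\vartheta)$ to the wire, up to a known Pauli operator. The sign of $\vartheta$ is adapted to the Pauli operators accumulated earlier. At a restart the outcome is ignored. The next lemma is the usual transfer of the threshold theorem to this model [21].

**LEMMA 2.3.** There is a constant $p_0\in(0,1)$ such that, for $p_0$-local $E\subset V$, the pattern applied to $CZ^E|+\rangle^{\otimes V}$ has output within $\delta/2$ of the ideal one. Here $Z^E=\prod_{u\in E}Z_u$.

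**Proof.** A factor $Z$ at $(i,t)$ commutes with $C$, and commutes with the accumulated Pauli operators up to sign. It thus acts as a $Z$ error on wire $i$ at step $t$. Assign the vertices to the locations which they simulate, at most $b$ to each, where $b$ is a constant. By the union bound, the locations meeting $E$ form a $bp_0$-local set. Take $p_0=p_*/b$. ∎

## 3. The randomized computer

The hardware is a set $\Lambda$ of $N$ sites, each holding a qubit at all times. Here $N$ is even and $N\ge4W$. Gates take unit time and may join any two sites. As in [6], preparations and measurements are ideal, and the noise acts throughout the time between them. Classical processing is perfect.

Split $\Lambda$ into halves $\Lambda_0,\Lambda_1$. A *slot* is a pair $(x,t)$ with $0\le t\le T$ and $x\in\Lambda_{t\bmod2}$. It holds one qubit during the interval $I_t=[t-1,t+1]\cap[0,T]$, after which the site is measured and prepared again. For $0\le q\le\frac12$ put

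$$\varrho=\tfrac{1+q}{2}\,|0\rangle\langle0|+\tfrac{1-q}{2}\,|1\rangle\langle1|.\tag{3.1}$$

Let $G_u=CX_uC^\dagger$. This is $X_u$ times the $Z$ operators of the neighbours of $u$.

**DEFINITION 3.1.** The *randomized computer with bias $q$* operates as follows. All the random choices, called *coins*, are independent.

a) Each layer $V_t$ is placed in $\Lambda_{t\bmod2}$ by a uniformly random injection. The image $x_v$ of a vertex $v$ is its *address*.

b) Each vertex $v$ receives two uniform bits $r_v,r'_v$, and is declared *cold* with probability $q$. It is prepared in $|0\rangle$ if cold and in $Z^{r_v}|+\rangle$ otherwise. Unoccupied slots are prepared in $\varrho$.

c) During $[t,t+1]$ the control Hamiltonian is $H_C=\pi\sum|11\rangle\langle11|_{uv}$, summed over the edges of step $t$.

d) At the end of $I_t$, the layer $V_t$ is measured according to the pattern, with all projections conjugated by $\prod_vZ_v^{r_v}\prod_vG_v^{r'_v}$.

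The operator in d) is a product of one-qubit Pauli operators, so the measurements remain one-qubit measurements. The propagator $C_s$ of $H_C$ is diagonal, and $C_T=C$.

The total Hamiltonian, in the interaction picture of the reservoir, is $H_C(s)+\Upsilon_s$, where

$$\Upsilon_s=\sum_{x\in\Lambda}\sum_{\alpha=1}^3\sigma_x^\alpha\otimes B_{x\alpha}(s).\tag{3.2}$$

The Pauli operator $\sigma_x^\alpha$ acts on the qubit currently at $x$. The $B_{x\alpha}(s)$ are self-adjoint reservoir operators, measurable in $s$. Neither they nor the initial reservoir state depend on the coins.

The Hamiltonian does not depend on measurement outcomes, and it acts on a slot only during that slot's interval. All preparations may therefore be moved to time $0$ and all measurements to time $T$. Let $\rho$ be the state of the vertex qubits just before these deferred measurements.

**LEMMA 3.2.** The output has the law of the pattern applied to $CZ^E|+\rangle^{\otimes V}$, for a random set $E$. Conditionally on the addresses, the cold vertices and $r$,

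$$\mathbb P(S\subset E)=\mathrm{tr}\,\rho\prod_{u\in S}R_u,\qquad R_u=\tfrac12\left(1-(-1)^{r_u}G_u\right).\tag{3.3}$$

**Proof.** Transfer the conjugation in d) from the projections to $\rho$, which does not depend on $r'$. The vectors $CZ^E|+\rangle^{\otimes V}$ form the joint eigenbasis of the $G_u$, with $G_u=-1$ exactly for $u\in E$. Averaging over $r'$ replaces $Z^r\rho Z^r$ by its diagonal part in this basis. Since $Z^rG_uZ^r=(-1)^{r_u}G_u$, one obtains (3.3). ∎

## 4. Wick representation of the random addresses

In this section the reservoir is arbitrary, but the coupling is assumed to satisfy

$$\Big\|\sum_{x,\alpha}B_{x\alpha}(s)^2\Big\|\le\varepsilon^2N\qquad\text{for all }s.\tag{4.1}$$

A single $B_{x\alpha}$ may have norm $\varepsilon\sqrt N$. The reservoir can therefore destroy any qubit it chooses, and it may try to learn the addresses while the gates are running.

Fix $Y\subset V$ and put $k_t=|Y\cap V_t|$. The addresses can be drawn in three stages.

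1. Draw the addresses of the vertices outside $Y$. This leaves $n_t\ge N/4\ge k_t$ free sites for layer $t$.
2. If $k_t>0$, draw uniformly a family of disjoint sets $\Sigma_v$ of free sites, one for each $v\in Y\cap V_t$, of size
$$|\Sigma_v|=\lfloor n_t/k_t\rfloor\ge N/(8k_t).\tag{4.2}$$
3. Draw each $x_v$, $v\in Y$, uniformly from $\Sigma_v$.

The resulting law is invariant under permutations of the free sites, so it is the correct one. Condition on the first two stages. The remaining addresses are then independent.

Give every slot a *spare* qubit in the state $\varrho$. For an unoccupied slot this is the physical qubit. For an occupied slot it is fictitious and uncoupled. The initial state is now independent of the addresses. For $v\in V_t$ put

$$D_v(x,s)=\sum_\alpha\big(\sigma_v^\alpha-\sigma^\alpha_{(x,t)}\big)\otimes B_{x\alpha}(s)\quad(s\in I_t),\qquad D_v(x,s)=0\quad(s\notin I_t),\tag{4.3}$$

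where $\sigma^\alpha_{(x,t)}$ acts on the spare qubit. Then

$$\Upsilon_s=H'(s)+\sum_{v\in Y}D_v(x_v,s).$$

Here $H'$ consists of the couplings (3.2) of all current spare qubits, together with the terms $D_v(x_v,s)$ for $v\notin Y$. It is self-adjoint, does not depend on the remaining addresses, and does not act on the vertex qubits in $Y$.

For $v\in Y$ introduce a register $\ell^2(\Sigma_v)$, started in the uniform unit vector $\omega_v$, and replace $D_v(x_v,s)$ by

$$D_v(s)=\sum_{x\in\Sigma_v}|x\rangle\langle x|\otimes D_v(x,s).$$

Tracing out the registers reproduces the average over the remaining addresses. Regard $\omega_v$ as a vacuum, and put $P_v=|\omega_v\rangle\langle\omega_v|$, $Q_v=1-P_v$. The Wick ordered form of $D_v$ is

$$D_v=P_vD_vP_v+Q_vD_vP_v+P_vD_vQ_v+Q_vD_vQ_v=:D_v^{00}+D_v^{10}+D_v^{01}+D_v^{11}.\tag{4.4}$$

These are the time, creation, annihilation and conservation terms. Write $D_v'=D_v-D_v^{11}$, which is self-adjoint. For $\zeta\in\mathbb C^Y$ let $U(\zeta)$ be the propagator over $[0,T]$ of

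$$H_\zeta=H_C+H'+\sum_{v\in Y}\left(D_v^{11}+\zeta_vD_v'\right).\tag{4.5}$$

It is entire in $\zeta$, and the physical evolution corresponds to $\zeta_v=1$ for all $v$.

**LEMMA 4.1.** Under (4.1), $\|U(\zeta)\|\le\exp\left(40\,\varepsilon\,|Y|\max_v|\zeta_v|\right)$.

**Proof.** By (4.3) and the Schwarz inequality, $D_v(x)^2\le12\sum_\alpha B_{x\alpha}^2$. Hence

$$P_vD_v^2P_v=P_v\otimes\frac1{|\Sigma_v|}\sum_{x\in\Sigma_v}D_v(x)^2\le\frac{12}{|\Sigma_v|}\sum_{x\in\Sigma_v}\sum_\alpha B_{x\alpha}^2.$$

The sets $\Sigma_v$ of one layer are disjoint. So (4.1) and (4.2) give, for every unit vector $\psi$,

$$\sum_{v\in Y\cap V_t}\|D_vP_v\psi\|^2\le96\,k_t\varepsilon^2,\qquad\text{and hence}\qquad\sum_{v\in Y\cap V_t}\|D_vP_v\psi\|\le10\,k_t\varepsilon.$$

Now $D_v'=D_vP_v+P_vD_vQ_v$. For unit vectors $\varphi,\psi$ it follows that

$$\sum_{v\in Y\cap V_t}|\langle\varphi,D_v'\psi\rangle|\le\sum_{v\in Y\cap V_t}\left(\|D_vP_v\psi\|+\|D_vP_v\varphi\|\right)\le20\,k_t\varepsilon.$$

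The imaginary part of (4.5) is $\sum_v(\mathrm{Im}\,\zeta_v)D_v'$, and each layer contributes to it for a time at most $2$. The claim follows from $\|U(\zeta)\|\le\exp\int_0^T\|\mathrm{Im}\,H_\zeta(s)\|\,ds$. ∎

**THEOREM 4.2.** Under (4.1), the set $E$ of Lemma 3.2 is $(q+49\sqrt\varepsilon)$-local.

**Proof.** One may assume $0<320\,\varepsilon\le1$. Condition on $r$ and on the cold vertices, and suppose first that $S$ contains no cold vertex. Apply the construction above with $Y=\bigcup_{u\in S}\mathrm{st}(u)$, so that $|Y|\le4|S|$. Let $\Psi$ be a purification of the initial state, including the registers. For $z\in\mathbb C^S$ put

$$\zeta_v(z)=\prod_{u\in S\cap\mathrm{st}(v)}z_u,\qquad F(z)=\prod_{u\in S}R_u\;U(\zeta(z))\Psi.$$

By (3.3), the conditional probability of $S\subset E$ is $\|F(1,\dots,1)\|^2$.

Suppose that $z_u=0$. Then $\zeta_v=0$ for every $v\in\mathrm{st}(u)$. For such $v$ the projection $P_v$ commutes with (4.5), so the register stays in its vacuum, on which $D_v^{11}$ vanishes. All terms with $v\in\mathrm{st}(u)$ can thus be deleted from the sum in (4.5).

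Apart from $H_C$, the remaining terms do not act on the vertex qubits in $\mathrm{st}(u)$. They therefore commute with $C_sX_uC_s^\dagger$, which is supported on these qubits. Consequently

$$G_uU(\zeta(z))\Psi=U(\zeta(z))X_u\Psi=(-1)^{r_u}U(\zeta(z))\Psi,$$

and so $F(z)=0$.

It follows that $F(z)/\prod_uz_u$ is entire. The maximum principle on the polydisc of radius $R\ge1$, together with Lemma 4.1 and $|\zeta_v|\le R^4$, gives

$$\|F(1,\dots,1)\|^2\le R^{-2|S|}\exp\left(320\,\varepsilon R^4|S|\right).$$

With $R=(320\,\varepsilon)^{-1/4}$ the right side is at most $(49\sqrt\varepsilon)^{|S|}$. This bound is uniform in the first two stages of the drawing, so that conditioning can be removed.

For general $S$, apply the bound to the vertices of $S$ which are not cold. Averaging over the cold vertices gives $(q+(1-q)49\sqrt\varepsilon)^{|S|}$. ∎

**Remark.** If the whole of $D_v$ had been multiplied by $\zeta_v$, the exponent in Lemma 4.1 would contain $\varepsilon\sqrt N$ in place of $\varepsilon$. Wick ordering allows a vertex to be decoupled while its conservation term is kept self-adjoint.

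## 5. Thresholds for Bose fields; the intensity ansatz

Now let the reservoir be the Fock space over a separable Hilbert space $\mathfrak h$, with vacuum $\Omega$ and $[a(f),a^\dagger(g)]=\langle f,g\rangle$. Writing $\mu=(x,\alpha)$, take

$$B_\mu(s)=a(f_\mu(s))+a^\dagger(f_\mu(s)),\qquad\Delta_{\mu\nu}(s,s')=\langle f_\mu(s),f_\nu(s')\rangle.\tag{5.1}$$

The strength $\eta>0$ of the coupling is measured by the operator norm of the $3N\times3N$ equal-time matrix,

$$\|\Delta(s,s)\|\le\eta^2\qquad\text{for all }s.\tag{5.2}$$

The initial state is taken to be a mixture of vectors with finitely many quanta. On such a vector the $k$th term of the Dyson series has norm $O(\mathrm{const}^k/\sqrt{k!})$. The evolved vector $\Psi_s$ thus lies in the domain of every exponential of the number operator, which justifies the manipulations below. The symbol $\mathbb E$ will include both the coins and the mixture.

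By (5.2), the finite rank operator $A_s=\eta^{-2}\sum_\mu|f_\mu(s)\rangle\langle f_\mu(s)|$ satisfies $0\le A_s\le1$. Its second quantization

$$\mathcal I_s=d\Gamma(A_s)=\eta^{-2}\sum_\mu a^\dagger(f_\mu(s))\,a(f_\mu(s))\tag{5.3}$$

is the Wick ordered intensity of the field on the array. From $(a+a^\dagger)^2\le2(a^\dagger a+aa^\dagger)$ and the commutation relations,

$$\sum_\mu B_\mu(s)^2\le\eta^2(4\mathcal I_s+6N).\tag{5.4}$$

**DEFINITION 5.1.** The *intensity ansatz* holds with constants $0<\theta\le1$ and $K\ge0$ if

$$\mathbb E\langle\Psi_s,e^{\theta\mathcal I_s}\Psi_s\rangle\le e^{KN}\qquad(0\le s\le T).\tag{5.5}$$

From now on it is assumed that

$$N\ge\max\{4W,\ \ln(2T/\delta)\}.\tag{5.6}$$

This is met by some $N=O(w\ell)$. The overhead in both space and time is then polylogarithmic in $wd/\delta$.

**THEOREM 5.2.** There is $\eta_0(\theta,K)>0$ with the following property. If $q\le p_0/2$, if (5.2) holds with $\eta\le\eta_0$, and if (5.5) holds, then the output of the randomized computer is within $\delta$ of the ideal one.

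**Proof.** Put

$$L=\frac{2(K+2)}{\theta},\qquad\eta_0=\min\left\{\frac\theta{31},\ \frac{(p_0/98)^2}{\sqrt{4L+10}}\right\}.$$

Let $\Pi_s$ be the spectral projection of $\mathcal I_s$ for $[0,LN+1]$. It does not depend on the coins. By (5.4), the operators $\Pi_sB_\mu(s)\Pi_s$ satisfy (4.1) with $\varepsilon^2=\eta^2(4L+10)$, and then $q+49\sqrt\varepsilon\le p_0$. By Theorem 4.2 and Lemma 2.3, the computer with coupling $\Pi_s\Upsilon_s\Pi_s$ has output within $\delta/2$ of the ideal one. Denote its state by $\tilde\Psi_s$.

It remains to compare the two evolutions. Adding or removing a quantum in an eigenmode of $A_s$ changes $\mathcal I_s$ by at most $1$. So $\Upsilon_s-\Pi_s\Upsilon_s\Pi_s$ vanishes on the spectral subspace $\{\mathcal I_s\le LN\}$. Let $\chi_s$ be the projection onto the complement. Since $\|\Upsilon_s\psi\|^2\le3N\sum_\mu\|B_\mu(s)\psi\|^2$, the bound (5.4) gives

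$$\|(\Upsilon_s-\Pi_s\Upsilon_s\Pi_s)\Psi_s\|^2\le12N\eta^2\langle\Psi_s,(4\mathcal I_s+6N)\chi_s\Psi_s\rangle\le120\,\eta^2\langle\Psi_s,\mathcal I_s^2\chi_s\Psi_s\rangle.$$

For $y>LN$ one has $y^2\le8\theta^{-2}e^{\theta y}e^{-\theta LN/2}$. By (5.5), the mean of the right side is at most $960(\eta/\theta)^2e^{-2N}\le e^{-2N}$. Duhamel's formula and (5.6) now yield

$$\mathbb E\|\Psi_T-\tilde\Psi_T\|\le Te^{-N}\le\delta/2.$$

The distance between the two output laws is at most this quantity. ∎

## 6. Thresholds for Bose fields. Situations of bounded intensity

The ansatz will now be verified in two ways. When the field has an integrable memory, it is enough to commute annihilators through the evolution, as in Section 6 of [13]. For (1.1) the memory may be infinite, and a conservation law is used instead.

**THEOREM 6.1.** There is an absolute constant $\eta_0>0$ with the following property. Let the field start in the vacuum, and suppose that for some $\eta\le\eta_0$ and all $s$

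$$\|\Delta(s,s)\|\le\eta^2,\qquad\int_0^s\|\Delta(s,s')\|\,ds'\le\eta.\tag{6.1}$$

Then the randomized computer with $q=0$ has output within $\delta$ of the ideal one.

**Proof.** For $\xi\in\mathbb C^{3N}$ put $g=\eta^{-1}\sum_\mu\xi_\mu f_\mu(s)$. The commutation relations give

$$e^{a(g)}B_\nu(s')=\left\{B_\nu(s')+\langle g,f_\nu(s')\rangle\right\}e^{a(g)},\qquad e^{a(g)}\Omega=\Omega.$$

Thus $e^{a(g)}\Psi_s$ is obtained from $\Psi_0$ by adding the bounded term $\sum_\nu\langle g,f_\nu(s')\rangle\sigma_\nu$ to the Hamiltonian at each time $s'\le s$. This term has norm at most $\eta^{-1}\sqrt{3N}\,|\xi|\,\|\Delta(s,s')\|$. Hence

$$\|e^{a(g)}\Psi_s\|^2\le\exp\left(2\sqrt{3N}\,|\xi|\right)\le\exp\left(6N+\tfrac12|\xi|^2\right).$$

Average over a standard complex Gaussian $\xi$. The right side becomes $e^{6N}2^{3N}\le e^{9N}$. On the left, $e^{a^\dagger(g)}e^{a(g)}$ averages to the Wick ordered exponential of $\mathcal I_s$. If $A_s$ has eigenvalues $\lambda_j\in[0,1]$, with corresponding number operators $\mathcal N_j$, this exponential is

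$$\prod_j(1+\lambda_j)^{\mathcal N_j}\ \ge\ \prod_j2^{\lambda_j\mathcal N_j}=2^{\mathcal I_s}.$$

So (5.5) holds with $\theta=\ln2$ and $K=9$, and Theorem 5.2 applies. ∎

Consider next the coupling (1.1), with $\sigma^-=|0\rangle\langle1|$. It has the form (5.1) with $f_{x1}=f_x/2$, $f_{x2}=if_x/2$ and $f_{x3}=0$. In particular $A_s$ has rank at most $N$. The only assumption on the modes will be the equal-time bound

$$\Big\|\sum_xc_xf_x(s)\Big\|^2\le\eta^2\sum_x|c_x|^2\qquad(c\in\mathbb C^\Lambda,\ 0\le s\le T),\tag{6.2}$$

which implies (5.2). For $0<q\le\frac12$ define $\beta$ and $\bar n$ by

$$e^{-\beta}=\frac{1-q}{1+q},\qquad\bar n=\frac1{e^\beta-1}=\frac{1-q}{2q}.$$

When $M=\dim\mathfrak h$ is finite, let $\mathcal N$ be the number operator. The state

$$\gamma_\beta=(1+\bar n)^{-M}e^{-\beta\mathcal N}$$

has $\bar n$ quanta on average in every mode.

**LEMMA 6.2.** Suppose that the coupling is (1.1), that (6.2) holds, and that the initial state $\gamma$ of the field satisfies $\gamma\le e^{K_0N}\gamma_\beta$. Then (5.5) holds with $\theta=\beta/2$ and $K=K_0+1$, whatever the value of $T$.

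**Proof.** Fix the addresses and average over the other coins. Each vertex is then in the state $q|0\rangle\langle0|+\frac{1-q}2\mathbf 1=\varrho$. So all slots, occupied or not, are independently in the state $\varrho$. Denote this product state by $\varrho^\otimes$.

Let $\mathcal N_{\rm tot}$ be $\mathcal N$ plus the sum of $|1\rangle\langle1|$ over all slots. It commutes with (1.1), and it commutes with $H_C$ because $H_C$ is diagonal. The state $\varrho^\otimes\otimes\gamma_\beta$ is proportional to $e^{-\beta\mathcal N_{\rm tot}}$ and is therefore invariant. The propagator $U_s$ depends on no coins other than the addresses, so the averaged state at time $s$ is

$$U_s(\varrho^\otimes\otimes\gamma)U_s^\dagger\le e^{K_0N}\,\varrho^\otimes\otimes\gamma_\beta.\tag{6.3}$$

In $\gamma_\beta$ the occupation numbers of the eigenmodes of $A_s$ are independent and geometric. At most $N$ eigenvalues are nonzero, and none exceeds $1$. Hence

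$$\mathrm{tr}\,\gamma_\beta\,e^{\beta\mathcal I_s/2}\le\left(\frac{1-e^{-\beta}}{1-e^{-\beta/2}}\right)^N\le2^N.$$

Together with (6.3) this gives (5.5). Finally $\beta\le\ln3$, so $\theta\le1$. ∎

**THEOREM 6.3.** For all $m,n_0\ge0$ there are $q>0$ and $\eta_0>0$ with the following property. Let the qubits be coupled by (1.1) to a field with at most $mN$ modes, and let (6.2) hold with $\eta\le\eta_0$. Let the field start in the vacuum, or in a product of thermal states with mean occupations at most $n_0$. Then, for every circuit and every $0<\delta<\frac12$, the randomized computer with bias $q$ and size (5.6) has output within $\delta$ of the ideal one.

**Proof.** Take $q=\min\{p_0/2,\ 1/(2n_0+1)\}$, so that $\bar n\ge n_0$. A thermal mode with mean occupation at most $\bar n$ holds $k$ quanta with probability at most $e^{-\beta k}$. Therefore

$$\gamma\le e^{-\beta\mathcal N}=(1+\bar n)^M\gamma_\beta.$$

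Apply Lemma 6.2 with $K_0=m\ln(1+\bar n)$, and then Theorem 5.2. ∎

In open space the number of modes is not bounded in terms of $N$. The controller can, however, make the vacuum look exactly like $\gamma_\beta$ to the qubits, by the equivalence of coherent states and classical fields [22]. Let $h_x(s)$ be a centred, circularly symmetric complex Gaussian process, independent of the coins, with

$$\mathbb E\,h_x(s)\overline{h_y(s')}=\bar n\,\langle f_x(s),f_y(s')\rangle.\tag{6.4}$$

Its root mean square amplitude is at most $\eta\sqrt{\bar n}$.

**THEOREM 6.4.** There are absolute constants $q,\eta_0>0$ with the following property. Let the qubits be coupled by (1.1) to a field over any separable $\mathfrak h$, initially in the vacuum, and let (6.2) hold with $\eta\le\eta_0$. Add the one-qubit drive

$$\sum_x\left\{h_x(s)\,\sigma_x^++\overline{h_x(s)}\,\sigma_x^-\right\}\tag{6.5}$$

to the controls. Then, for every circuit and every $0<\delta<\frac12$, the randomized computer with bias $q$ and size (5.6) has output within $\delta$ of the ideal one.

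**Proof.** Take $q=p_0/2$, and suppose first that $\mathfrak h$ is finite dimensional. Let $\mathcal W(\xi)$ be the Weyl displacement operator, so that

$$\mathcal W(\xi)^\dagger a(f)\,\mathcal W(\xi)=a(f)+\langle f,\xi\rangle.$$

The qubits then evolve in the same way in the following two situations:

- the field starts in $\mathcal W(\xi)\Omega$ and there is no drive;
- the field starts in $\Omega$ and (6.5) is applied with $h_x(s)=\langle f_x(s),\xi\rangle$.

Let $\xi$ be complex Gaussian with covariance $\bar n\mathbf 1$. In the first situation the averaged initial state is $\gamma_\beta$. In the second, $h$ has covariance (6.4). Lemma 6.2 with $K_0=0$ and Theorem 5.2 prove the claim, with a threshold independent of $\dim\mathfrak h$.

For general $\mathfrak h$, replace each $f_x(s)$ by $\pi f_x(s)$, where $\pi$ runs through finite rank projections increasing to the identity. This preserves (6.2), and the two-point functions of the field and of the drive converge pointwise and boundedly. Fix $N$ and $T$, and expand the reduced state of the qubits in powers of the coupling and the drive. By Wick's theorem, the odd terms vanish on averaging over $h$, and the term of order $2k$ is bounded by $\mathrm{const}^k/k!$, uniformly in $\pi$. The output laws converge by dominated convergence, so the bound passes to the limit. ∎

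**Examples**

*Enclosed field.* Let $\Lambda$ be a periodic cubic lattice in any dimension. Let the field occupy the same volume, with $m$ modes for each lattice momentum $k$. These account for the polarizations and the Brillouin zones below an ultraviolet cutoff. For qubits of frequency $\omega_0$,

$$f_x(s)_{kj}=\lambda N^{-1/2}g_j(k)\,e^{i(\omega_j(k)-\omega_0)s-ik\cdot x},\qquad\sum_j|g_j(k)|^2\le1.$$

By Parseval's identity, (6.2) holds with $\eta=\lambda$. Theorem 6.3 thus applies for every dispersion law, including that of light. On the other hand, already for $m=1$,

$$\sum_y|\langle f_x(s),f_y(s')\rangle|^2=\lambda^4N^{-1}\sum_k|g_1(k)|^4$$

for all $s,s'$. The correlations are not even square integrable over space and time, and the integral in [6] grows at least linearly with $T$.

*Open space.* Let $\Lambda$ be any subset of $\mathbb Z^3$, for instance a chain, a plane or a cube. Take $\mathfrak h=L^2(\mathbb R^3;\mathbb C^2)$ and

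$$f_x(s)(k)=\lambda\,g(k)\,e^{i(|k|-\omega_0)s-ik\cdot x},$$

with $g$ bounded and compactly supported. Then (6.2) holds with

$$\eta^2=(2\pi)^3\lambda^2\sup_k\sum_{k'\in2\pi\mathbb Z^3}|g(k+k')|^2,$$

independently of $\Lambda$. Theorem 6.4 therefore gives a threshold in the two- and three-dimensional geometries considered in [8, 9].

**Remarks**

i) There is no conflict with the growing decay rates of [9], which are maxima over all states of the array. The state of the randomized computer obeys (6.3). Nor are the qubits moved apart as the computation grows: the lattice is fixed, and a constant fraction of its sites can carry vertices.

ii) The bias introduces errors on purpose. At $q=0$ the array is at infinite temperature, $\bar n$ is infinite, and Lemma 6.2 gives no bound. Any fixed $q>0$ gives a bound for all times.

iii) Theorems 6.3 and 6.4 use exact conservation of the excitation number. They do not cover counter-rotating terms, or the couplings studied in [11, 12]. Such couplings are covered here only under (6.1). The threshold is a condition on $\eta$ and so depends on the ultraviolet cutoff; no claim is made for the Markovian limit. In Theorem 6.4 the controller must know the two-point function, or else illuminate the array with chaotic light of occupation $\bar n$. Whether this drive can be omitted in open space, and whether nearest-neighbour gates suffice, is not decided here.
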